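\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Prob}{Problem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}{Notation}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bK}{\mathbb K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\numberwithin{equation}{section}

\title[Convergence of root-counting measures]{Homogenized pencils of exactly solvable operators: convergence and divergence of root-counting measures}
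\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borcea, B\o gvad and Shapiro showed that the normalized logarithmic derivatives of the eigenpolynomials of a general type pencil $T_\la=\sum_{i=0}^kQ_i(z)\la^{k-i}\frac{d^i}{dz^i}$ converge almost everywhere along a subsequence. They conjectured that the whole sequence converges. We prove this in every order $k$ under an explicit condition on the periods of the associated curve, which almost every pencil satisfies. For $k=2$ we prove it with no extra condition. In its full generality the conjecture is false: for every odd $k\ge3$ we construct pencils of general type whose root-counting measures have infinitely many limit points, some of which have a support that separates the plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper is about the uniqueness of the asymptotic root distribution in the homogenized spectral problem introduced in \cite{BBS}.

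\begin{Not}
Let $k\ge2$ and let $Q_i(z)=\sum_{l\le i}a_{i,l}z^l$, $0\le i\le k$. We consider the pencil
\[
T_\la=\sum_{i=0}^kQ_i(z)\la^{k-i}\frac{d^i}{dz^i}
\]
and the curve $\Ga\subset\bC^2$ defined by
\begin{equation}\label{eq:curve}
\sum_{i=0}^kQ_i(z)w^i=0.
\end{equation}
The pencil is of \emph{general type} if $a_{k,k}+a_{k-1,k-1}t+\dots+a_{0,0}t^k$ has $k$ nonzero roots $\al_1,\dots,\al_k$ and $\al_j/\al_l\notin\bR$ for $j\ne l$. We denote by $E$ the finite set consisting of the zeros of $Q_k$ and of the discriminant of \eqref{eq:curve}. The potential and the Cauchy transform of a measure $\mu$ are $u(z)=\int\log|z-\zeta|\,d\mu(\zeta)$ and $C_\mu(z)=\int(z-\zeta)^{-1}d\mu(\zeta)$.
\end{Not}

We use two results of \cite{BBS}, namely Proposition~1 and Theorem~2 there. For a pencil of general type and all large $n$ there are eigenvalues $\la_{n,j}\sim\al_jn$, $1\le j\le k$, and monic polynomials $p_{n,j}$ of degree $n$ with $T_{\la_{n,j}}p_{n,j}=0$. The zeros of all these polynomials lie in one disk. Let $\mu_{n,j}$ be the root-counting probability measure of $p_{n,j}$ and put
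\[
L_{n,j}=\frac{p_{n,j}'}{\la_{n,j}\,p_{n,j}}.
\]
The main result of \cite{BBS} (Theorem~1) is that a \emph{subsequence} of $\{L_{n,j}\}_n$ converges almost everywhere to a solution of \eqref{eq:curve}. Conjecture~1 of \cite{BBS} asserts that the whole sequence does so, and this is verified there near $\infty$. The assumptions on the $\al_j$ were relaxed in \cite{BS}, again for subsequences. For the usual, nonhomogenized spectral problem, full convergence is a theorem of Bergkvist and Rullg\aa rd \cite{BR}.

It turns out that the conjecture depends on the arithmetic of the periods of $\Ga$.

\begin{Def}
A pencil of general type is \emph{smooth} if the zeros $z_1,\dots,z_k$ of $Q_k$ are simple, $Q_{k-1}$ vanishes at none of them, and the projective closure of the curve
\[
F(z,v):=\sum_{i=0}^kQ_i(z)v^{k-i}=0,\qquad v=1/w,
\]
is nonsingular. In this case $\Ga$ is a connected surface of genus $(k-1)(k-2)/2$ with $2k$ punctures. One puncture lies over each $z_s$, and the others are the points $\infty_l$ at which $z\to\infty$ and $zw\to1/\al_l$. Thus $H_1(\Ga,\bZ)$ has rank $k(k-1)+1$. Let $\Pi_j\subset\bR$ be the $\bQ$-span of the \emph{real periods}
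\[
\re\oint_\ga\al_jw\,dz,\qquad\ga\in H_1(\Ga,\bZ).
\]
A small loop around $\infty_j$ has real period $0$, so $\dim_\bQ\Pi_j\le k(k-1)$. The index $j$ is \emph{nonresonant} if equality holds.
\end{Def}

\begin{Theorem}\label{th:main}
Let $j$ be a nonresonant index of a smooth pencil. Then the whole sequence $\{\mu_{n,j}\}_n$ converges weakly to a probability measure $\mu_j$ whose support has zero area. Moreover,
\[
\lim_{n\to\infty}L_{n,j}(z)=\Psi_j(z):=\al_j^{-1}C_{\mu_j}(z)
\]
locally uniformly in $\bC\setminus(\supp\mu_j\cup E)$, and $\Psi_j$ satisfies \eqref{eq:curve} there.
\end{Theorem}

\begin{Prop}\label{pr:generic}
For each $k$, all pencils outside a countable union of nowhere dense, locally real-analytic sets are smooth and have only nonresonant indices. Hence Conjecture~1 of \cite{BBS} holds outside a meagre set of Lebesgue measure zero.
\end{Prop}

The condition on the periods cannot be dropped, even for smooth pencils.

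\begin{Theorem}\label{th:counter}
Let $k\ge3$ be odd and $0<\tau<1$. The pencil
\begin{equation}\label{eq:example}
T_\la=(z^k-z)\frac{d^k}{dz^k}+\tau\la\frac{d^{k-1}}{dz^{k-1}}-\la^k
\end{equation}
is smooth and of general type, and one of its characteristic roots is $\al_1=1$. For all $\tau$ in a dense $G_\de$ subset of $(0,1)$ the following holds.
\begin{itemize}
\item[(i)] The sequence $\{\mu_{n,1}\}$ has infinitely many weak limit points, and $\{L_{n,1}\}$ diverges on a set of positive area.
\item[(ii)] For infinitely many of these limit points $\mu$ the set $\bC\setminus\supp\mu$ is disconnected.
\end{itemize}
\end{Theorem}

Part (i) disproves Conjecture~1 of \cite{BBS}. Part (ii) disproves Conjecture~3 of that paper, on the connectedness of $\bC\setminus\supp\mu_j$, and shows that the support need not be a tree. No such example exists in order two.

\begin{Theorem}\label{th:two}
If $k=2$, then the conclusions of Theorem~\ref{th:main} hold for every pencil of general type and for $j=1,2$.
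\end{Theorem}

Here is an outline of the proof of Theorem~\ref{th:main}. Along an ultrafilter, the solutions of the differential equations form a local system over a non-archimedean field, and the limiting potential is the norm of one of its sections. The monodromy depends on $k(k-1)$ parameters, and a nonresonant curve already has that many independent real periods. A dimension count combined with the maximum principle then shows that the potential cannot supply one more independent number. So its value at a given point lies in a fixed countable set. On the other hand, differentiation connects the degrees $n+1$ and $n$, which forces the set of limit values to be an interval.

Several ingredients have a history. The use of ultrafilters and families of norms in the WKB problem is due to Katzarkov, Noll, Pandit and Simpson \cite{KNPS}, who also raise the issue of the dependence on the ultrafilter. Our dimension count is a variant of Abhyankar's inequality for valuations. The observation that a connected set of action values is a point is familiar from symplectic topology. The mechanism behind Theorem~\ref{th:counter}, a local exponent exponentially close to an integer, was found by Kuijlaars and McLaughlin \cite{KM} for Laguerre polynomials with freely chosen parameters; see also \cite{KMF}. Theorem~\ref{th:two} is essentially a statement about Jacobi polynomials with varying complex parameters, and it overlaps with \cite{MMT,SS}.

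The paper is organized as follows. In \S\ref{sec:basic} we describe subsequential limits locally. In \S\ref{sec:periods} we express their potentials through periods. Theorem~\ref{th:main} and Proposition~\ref{pr:generic} are proved in \S\ref{sec:main}, Theorem~\ref{th:counter} in \S\ref{sec:counter}, and Theorem~\ref{th:two} in \S\ref{sec:two}. The questions left open are listed in \S\ref{sec:final}.

\section{Basic facts on limiting potentials}\label{sec:basic}

Fix a pencil of general type and an index $j$. Replacing $Q_i$ by $\al_j^{k-i}Q_i$, we may and do assume that $\al_j=1$, and we omit $j$ from the notation. Put
\[
\xi_l=1/\al_l,\qquad \omega=w\,dz,\qquad X=\{Q_k\ne0\},\qquad X'=\bC\setminus E,
\]
and fix $z_*\in X'$. In a disk contained in $X'$ we write $w_1,\dots,w_k$ for the branches of $\Ga$ and $H_i$ for the real part of a primitive of $w_i$. For $l\ne i$ the harmonic function $H_l-H_i$ has no critical points.

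We shall need to perturb the coefficients $Q=(Q_0,\dots,Q_k)$, always keeping $\deg Q_i\le i$.

\begin{Def}
A sequence $(n_m,Q^m,p_m)$ is \emph{admissible} if $n_m\to\infty$, $Q^m\to Q$, and $p_m$ is a monic polynomial of degree $n_m$ that solves
\begin{equation}\label{eq:ode}
\sum_{i=0}^kQ^m_i(z)h^iy^{(i)}=0,\qquad h=1/n_m.
\end{equation}
\end{Def}

The eigenpolynomials of the pencil form an admissible sequence, with coefficients $(\la_n/n)^{k-i}Q_i$. For the vector $Y[y]=(y,hy',\dots,h^{k-1}y^{(k-1)})^T$, equation \eqref{eq:ode} becomes $hY'=A_m(z)Y$. The companion matrices $A_m$ converge locally uniformly in $X$ to a matrix $A$. We use the maximum norm on vectors. Gronwall's inequality along a path $\ga$ from $z$ to $z'$ gives
\begin{equation}\label{eq:gronwall}
\big|\,h\log\|Y(z')\|-h\log\|Y(z)\|\,\big|\le\int_\ga\|A_m\|\,|dz|
\end{equation}
for every nonzero solution. Hence the subharmonic functions
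\[
U_m(z)=h\log\frac{\|Y[p_m](z)\|}{\|Y[p_m](z_*)\|}
\]
are locally Lipschitz in $X$, uniformly in $m$.

The next lemma is a crude form of the classical local WKB theorem, cf.\ \cite{Wa}.

\begin{Lemma}\label{lm:wkb}
Every $z_0\in X'$ is the center of a disk $D$ in which, for large $m$, equation \eqref{eq:ode} has solutions $\psi_{m,1},\dots,\psi_{m,k}$ with
\[
Y[\psi_{m,i}]=e^{S_{m,i}/h}\,G_me_i,\qquad S_{m,i}(z)=\int_{z_0}^zw_{m,i}\,dz.
\]
Here the $w_{m,i}\to w_i$ are the eigenvalues of $A_m$, the matrices $G_m^{\pm1}$ are bounded uniformly in $z\in D$ and $m$, and the entries in the first row of $G_m$ have modulus at least $2/3$.
\end{Lemma}

\begin{proof}
Let $V$ be the Vandermonde matrix of the $w_{m,i}$ and let $R=-V^{-1}V'$. The matrices $V^{\pm1}$ and $R$ are uniformly bounded near $z_0$. Fix $i$ and put $S_l=S_{m,l}-S_{m,i}$. The vector $Y=e^{S_{m,i}/h}Vf$ is a solution provided that
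\begin{equation}\label{eq:int}
f_l(z)=\de_{li}+\int_{\zeta_l}^ze^{(S_l(z)-S_l(t))/h}(Rf)_l(t)\,dt,\qquad1\le l\le k.
\end{equation}
If the radius $r$ of $D$ is small, then for $l\ne i$ the function $S_l$ maps $\overline D$ conformally onto a convex set, and $\max|S_l'|\le2\min|S_l'|$. Let $\zeta_l$ be a maximum point of $\re S_l$ in $\overline D$, and let $\zeta_i=z_0$. For $l\ne i$ we integrate along the preimage of a straight segment. This path has length at most $4r$, and the exponential has modulus at most $1$ on it.

So the integral operator in \eqref{eq:int} has norm at most $4r\sup\|R\|$, which is less than $1/(4k)$ for small $r$. Therefore \eqref{eq:int} has a holomorphic solution with $\|f-e_i\|\le1/(3k)$. We take $Vf$ as the $i$-th column of $G_m$. All assertions follow, since the first row of $V$ consists of ones.
\end{proof}

\begin{Prop}\label{pr:local}
Suppose that $\mu_n\to\mu$ along a subsequence, and let $u$ be the potential of $\mu$. Along this subsequence the following holds.
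\begin{itemize}
\item[(i)] $U_n\to u-u(z_*)$ locally uniformly in $X$.
\item[(ii)] Locally in $X'$ one has $u=\max_i(H_i+c_i)$ with constants $c_i\in[-\infty,\infty)$. In $X'$ the support of $\mu$ is the set where the maximum is attained more than once. In particular $\supp\mu$ has zero area.
\item[(iii)] $L_n\to C_\mu$ locally uniformly in $X'\setminus\supp\mu$, and there $C_\mu$ is locally a branch of $\Ga$.
\end{itemize}
\end{Prop}

\begin{proof}
It suffices to argue along a further subsequence, so we assume that $U_n\to U$. In a disk as in Lemma~\ref{lm:wkb} write
\[
p_n/\|Y[p_n](z_*)\|=\sum_ic_{n,i}\psi_{n,i}.
\]
We may assume that $h\log|c_{n,i}|\to c_i$. Then $U=\max_i(H_i+c_i)$, where $H_i=\lim\re S_{n,i}$.

Near a point where only one index $i$ attains the maximum, the $i$-th term dominates the others exponentially. Hence $p_n$ has no zeros there for large $n$, and the harmonic functions $h\log|p_n|-h\log\|Y[p_n](z_*)\|$ tend to $H_i+c_i$ uniformly. Differentiating, we get $hp_n'/p_n\to w_i$. The remaining points lie on level curves of the functions $H_l-H_i$, so they form a null set.

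Since $h\log|p_n|\to u$ in $L^1_{\rm loc}$, the difference $u-U$ is constant almost everywhere. Both functions are subharmonic, so it is constant in $X$. Finally, suppose that $u$ is harmonic near a point where two indices attain the maximum. By the minimum principle $u$ would coincide nearby with both of the corresponding functions $H_i+c_i$, which is impossible.
\end{proof}

A measure is determined by its Cauchy transform almost everywhere, and $\{\mu_n\}$ is relatively compact. Hence Proposition~\ref{pr:local} gives the following alternative. If $\{\mu_n\}$ has a single limit point, then all conclusions of Theorem~\ref{th:main} hold. Otherwise $\{L_n\}$ diverges on a set of positive area.

\section{Limiting potentials and periods}\label{sec:periods}

In this section the pencil is smooth and $j$ is nonresonant. Put $d=k(k-1)$, and let $\Ga'$ be the part of $\Ga$ over $X'$. It is connected. Our aim is the following statement.

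\begin{Prop}\label{pr:spectral}
Let $z\in X'$, and suppose that $U_m(z)\to c$ for some admissible sequence. Then
\[
c\in\re\int_\ga\omega+\Pi
\]
for some path $\ga$ in $\Ga'$ from a point over $z_*$ to a point over $z$. In particular, $c$ belongs to a countable set that does not depend on the sequence.
\end{Prop}

By nonresonance, the only cycles with zero real period are the multiples of the loop around $\infty_j$. The only relation among the loops around the $2k$ punctures is that their sum vanishes. Computing residues, we conclude that
\begin{equation}\label{eq:res}
\rho_s:=-\frac{Q_{k-1}(z_s)}{Q_k'(z_s)}\notin\bR,\qquad\im\xi_l\ne\im\xi_{l'}\quad(l\ne l').
\end{equation}

\medskip\noindent{\bf The valued field.}
Fix the admissible sequence and a nonprincipal ultrafilter on the set of indices $m$. For a complex sequence $x=(x_m)$ with $|x_m|\le e^{O(n_m)}$ put
\[
\nu(x)=\lim h\log|x_m|\in[-\infty,\infty),
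\]
where the limit is taken along the ultrafilter. Then $\nu(xy)=\nu(x)+\nu(y)$ and $\nu(x+y)\le\max(\nu(x),\nu(y))$. Modulo the sequences with $\nu=-\infty$, these sequences form a valued field of residue characteristic zero.

By Kaplansky's theorem \cite{Ka} (see also \cite{Po}), every real-valued field of residue characteristic zero embeds, preserving the valuation, in a field of Hahn series with real exponents. Thus our field embeds in a field $\bK$ of series $\sum_{r\in\bR}c_rt^r$. The coefficients lie in a field of characteristic zero, each nonempty subset of the support of a series has a largest element, and $\nu$ is the largest exponent. We write $\fm=\{x\in\bK:\nu(x)<0\}$.

Each $\bQ$-linear map $\phi_s:\bR\to\bQ$ defines a derivation of $\bK$ by
\[
\de_s\Big(\sum c_rt^r\Big)=\sum\phi_s(r)c_rt^r.
\]
Consider finite combinations
\begin{equation}\label{eq:comb}
\de=\sum b_s\de_s,\qquad\phi=\sum b_s\phi_s,\qquad b_s\in\bK,\quad\nu(b_s)\le0.
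\end{equation}
Then $\de$ is a derivation, $\phi:\bR\to\bK$ is additive, $\nu(\phi(r))\le0$, and
\begin{equation}\label{eq:logder}
\de x/x\equiv\phi(\nu(x))\pmod\fm\qquad(x\ne0).
\end{equation}
In particular $\nu(\de x)\le\nu(x)$.

\medskip\noindent{\bf The local system.}
By \eqref{eq:gronwall}, the transport matrices of the systems $hY'=A_mY$ along a path in $X$ define an element of $GL_k(\bK)$. We obtain a local system $\cL$ on $X$ with stalks $\bK^k$. For a local section $y$ let $\nu_z(y)$ be the maximum of $\nu$ over the coordinates of $y$ at $z$. Again by \eqref{eq:gronwall}, $\nu_z(y)$ is locally Lipschitz in $z$, uniformly in $y\ne0$. The vectors $Y[p_m]/\|Y[p_m](z_*)\|$ define a global section $p$, and $\nu_z(p)=\lim U_m(z)$.

By Lemma~\ref{lm:wkb}, every point of $X'$ lies in a disk on which $\cL$ has a basis $\psi_1,\dots,\psi_k$ such that
\begin{equation}\label{eq:frame}
\nu_z\Big(\sum c_i\psi_i\Big)=\max_i\big(\nu(c_i)+H_i(z)\big),\qquad c_i\in\bK.
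\end{equation}
Such a basis, together with the functions $H_i$, will be called a \emph{frame}. Given a frame, we say that the point $(z,w_i(z))\in\Ga'$ is \emph{leading} for $y=\sum c_l\psi_l\ne0$ if the index $i$ attains the maximum in \eqref{eq:frame}.

\begin{Lemma}\label{lm:punct}
In a slit punctured neighborhood of each of the points $z_1,\dots,z_k,\infty$ there are a basis $\psi_1,\dots,\psi_k$ of eigenvectors of the local monodromy and real functions $g_1,\dots,g_k$ such that
\[
\nu_z\Big(\sum c_i\psi_i\Big)=\max_i\big(\nu(c_i)+g_i(z)\big)+O(1)
\]
uniformly in $z$ and the $c_i$. If $\psi_i$ and $\psi_l$ have the same eigenvalue, then $g_i=g_l$. The monodromy $M_s$ at $z_s$ satisfies $\operatorname{rank}(M_s-I)=1$.
\end{Lemma}

\begin{proof}
Let $z_{m,s}\to z_s$ be the zero of $Q_k^m$ near $z_s$. At this point $A_m/h$ has a simple pole. The residue has rank one, and its nonzero eigenvalue is $n_m(\rho_s+o(1))$, which is not an integer by \eqref{eq:res}. So there are $k$ independent solutions of the form $(z-z_{m,s})^{\sigma_{m,i}}$ times a vector holomorphic in a fixed disk, where $\sigma_{m,i}=0$ for $i<k$ and $h\sigma_{m,k}\to\rho_s$.

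Equation \eqref{eq:ode} is also Fuchsian at $\infty$, and its exponents there satisfy $h\sigma_{m,i}\to\xi_i$. By \eqref{eq:res} their differences are not integers. So there are solutions of the form $z^{\sigma_{m,i}}$ times a vector holomorphic in a fixed neighborhood of $\infty$.

Normalize these solutions to be unit vectors at a fixed point. In the first case choose the first $k-1$ of them orthonormal at that point, so that they remain independent over $\bK$. The resulting sections $\psi_i$ are eigenvectors of the monodromy. The values of $\nu$ on their eigenvalues are $0,\dots,0,-2\pi\im\rho_s$ in the first case and $-2\pi\im\xi_1,\dots,-2\pi\im\xi_k$ in the second. By \eqref{eq:res} the $\psi_i$ form a basis, and $M_s-I$ has rank one.

In the first case put $g_i=0$ for $i<k$ and $g_k=\re(\rho_s\log(z-z_s))$. In the second case put $g_i=\re(\xi_i\log z)$. The holomorphic factors are at most $e^{O(n_m)}$ on a fixed circle, by \eqref{eq:gronwall}. The maximum principle then gives $\nu_z(\psi_i)\le g_i(z)+O(1)$, which proves the upper bound. By Liouville's formula,
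\[
\nu\big(\det(\psi_1,\dots,\psi_k)(z)\big)=\mathrm{const}-\re\int^z\frac{Q_{k-1}}{Q_k}\,dz=\sum_ig_i(z)+O(1).
\]
Cramer's rule now gives $\nu(c_i)+g_i(z)\le\nu_z(\sum c_l\psi_l)+O(1)$.
\end{proof}

\medskip\noindent{\bf The main lemma.}
Let $\de$ and $\phi$ be as in \eqref{eq:comb}. A \emph{$\de$-connection} is an additive endomorphism $\nabla$ of the sheaf $\cL$ such that $\nabla(cy)=\de(c)y+c\nabla y$ for $c\in\bK$. Equivalently, it is a map of the stalk at $z_*$ that has these properties and commutes with the monodromy.

\begin{Lemma}\label{lm:conn}
Let $\nabla$ be a $\de$-connection with $\nabla p=0$. Then:
\begin{itemize}
\item[(i)] $\nu_z(\nabla y)\le\nu_z(y)$ for all $z\in X$ and all $y\in\cL_z$;
\item[(ii)] $\phi(\re\oint_\ga\omega)\in\fm$ for every closed path $\ga$ in $\Ga'$;
\item[(iii)] $\phi(\nu_z(p)-\re\int_\ga\omega)\in\fm$ if $\ga$ is a path in $\Ga'$ from a point over $z_*$ to a point over $z$, both of which are leading for $p$ in some frames.
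\end{itemize}
\end{Lemma}

\begin{proof}
\emph{Step 1: the maximum principle.} Define a function on $X$ by
\[
\beta(z)=\max\Big(0,\ \sup_{y\ne0}\big(\nu_z(\nabla y)-\nu_z(y)\big)\Big).
\]
In a frame write $\nabla\psi_i=\sum_lB_{li}\psi_l$ with $B_{li}\in\bK$. Since $\nu(\de c)\le\nu(c)$, formula \eqref{eq:frame} gives
\begin{equation}\label{eq:beta}
\beta=\max\Big(0,\ \max_{l,i}\big(\nu(B_{li})+H_l-H_i\big)\Big).
\end{equation}
So $\beta$ is finite and subharmonic in $X'$. It is locally Lipschitz in $X$, and therefore bounded near the points of $E\cap X$.

Let $M$ be the local monodromy at one of the points $z_1,\dots,z_k,\infty$, and let $M\psi=a\psi$. Applying $\nabla$, we get $(M-a)\nabla\psi=\de(a)\psi$, whence $(M-a)^2\nabla\psi=0$. As $M$ is diagonalizable, $\nabla$ preserves its eigenspaces. Thus in the basis of Lemma~\ref{lm:punct} the coefficient of $\psi_l$ in $\nabla\psi_i$ vanishes unless $g_l=g_i$. Consequently $\beta$ is bounded near these points too.

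A bounded subharmonic function on the sphere with finitely many points removed is constant. Hence $\beta\equiv\beta_0$ for some $\beta_0\ge0$. A nonconstant harmonic function has no interior maximum, so in every frame
\begin{equation}\label{eq:strict}
\nu(B_{li})+H_l-H_i<\beta_0\qquad(l\ne i).
\end{equation}

\emph{Step 2: the diagonal terms.} In this step congruences are taken modulo the additive group $\fm'=\{x:\nu(x)<\beta_0\}$, which contains $\fm$. For a point $P=(z,w_i(z))$ of $\Ga'$ put
\[
\theta(P)=B_{ii}-\phi(H_i(z)).
\]
Let $P$ be leading for $y=\sum c_l\psi_l$. The coefficient of $\psi_i$ in $\nabla y$ is $\tilde c_i=\de c_i+\sum_lB_{il}c_l$. By \eqref{eq:logder} and \eqref{eq:strict},
\begin{equation}\label{eq:lead}
\tilde c_i/c_i\equiv\phi(\nu(c_i))+B_{ii}=\theta(P)+\phi(\nu_z(y)).
\end{equation}

We claim that the class of $\theta(P)$ does not depend on the frame. Let $\psi_i'=\sum_lt_{li}\psi_l$ be a second frame near $z$, with data $H_i'$ and $B_{li}'$. Then $\max_l(\nu(t_{li})+H_l)=H_i'$ near $z$. For $l\ne i$ the function $H_l-H_i'$ is harmonic and nonconstant, so only $l=i$ can attain this maximum. Thus $P$ is leading for $y=\psi_i'$, and $\nu(t_{ii})=H_i'-H_i$. For this $y$ we have $\tilde c_i=\sum_lt_{il}B_{li}'$. If $l\ne i$, then
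\[
\nu(t_{il})\le H_l'-H_i,\qquad\nu(B_{li}')<\beta_0+H_i'-H_l',
\]
so $t_{il}B'_{li}/t_{ii}\in\fm'$. Hence \eqref{eq:lead} reads $B_{ii}'\equiv\theta(P)+\phi(H_i'(z))$, which is the claim.

Now cover a path $\ga$ from $P$ to $P'$ by finitely many frames. Since $\phi$ is additive,
\begin{equation}\label{eq:transport}
\theta(P')-\theta(P)\equiv-\phi\Big(\re\int_\ga\omega\Big).
\end{equation}
Applying \eqref{eq:lead} to $y=p$, we also get
\begin{equation}\label{eq:atp}
\theta(P)\equiv-\phi(\nu_z(p))\quad\text{if $P$ is leading for $p$.}
\end{equation}

\emph{Step 3: conclusion.} Suppose that $\beta_0>0$. Then all values of $\phi$ lie in $\fm'$. Since $\Ga'$ is connected, \eqref{eq:transport} and \eqref{eq:atp} show that $\theta\equiv0$ everywhere. So $\nu(B_{ii})<\beta_0$ for all $i$. Together with \eqref{eq:beta} and \eqref{eq:strict} this gives $\beta<\beta_0$, a contradiction.

Hence $\beta_0=0$, which is (i), and $\fm'=\fm$. Assertions (ii) and (iii) now follow from \eqref{eq:transport}, \eqref{eq:atp} and the equality $\nu_{z_*}(p)=0$.
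\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:spectral}]
Choose $\ga$ as in Lemma~\ref{lm:conn}(iii) and put $\eta_0=c-\re\int_\ga\omega$. By nonresonance there are real periods $\eta_1,\dots,\eta_d$ that form a basis of $\Pi$. The corresponding cycles can be taken in $\Ga'$. Assume that $\eta_0\notin\Pi$. Then there are $\bQ$-linear maps $\phi_0,\dots,\phi_d:\bR\to\bQ$ such that $\phi_s(\eta_r)$ equals $1$ for $r=s$ and $0$ otherwise. Let $\de_0,\dots,\de_d$ be the associated derivations.

Choose a basis of the stalk at $z_*$ with first vector $e_1=p$, and let derivations act on coordinates in this basis. The monodromy group is generated by $M_1,\dots,M_k$. These matrices fix $e_1$. By Lemma~\ref{lm:punct} we can write $M_s=I+x_sy_s$, where $x_s$ is a nonzero column, $y_s$ is a nonzero row, and $y_se_1=0$. The space
\[
\mathcal T_s=\{x'y_s+x_sy':\ x'\text{ a column},\ y'\text{ a row with }y'e_1=0\}
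\]
has dimension $k+(k-1)-1=2k-2$. It contains $\de M_s$ for every derivation $\de$. It also contains $[B,M_s]$ for every matrix $B$ with $Be_1=0$, and these matrices $B$ form a space of dimension $d$. We therefore have a $\bK$-linear map
\[
(b_0,\dots,b_d,B)\longmapsto\Big(\sum_rb_r\,\de_rM_s+[B,M_s]\Big)_{s=1}^k\in\bigoplus_{s=1}^k\mathcal T_s.
\]
Its source has dimension $2d+1$ and its target has dimension $k(2k-2)=2d$. Let $(b_0,\dots,b_d,B)$ be a nonzero element of its kernel, and put $\de=\sum b_r\de_r$. Then $\nabla=\de+B$ commutes with every $M_s$ and annihilates $p$.

If all $b_r$ vanish, then Lemma~\ref{lm:conn}(i) applies with $\de=0$ to $aB$ for every $a\in\bK$. This forces $B=0$, which is excluded. So we can rescale the kernel element in such a way that $\max_r\nu(b_r)=0$. Parts (ii) and (iii) of Lemma~\ref{lm:conn} then give $b_r=\phi(\eta_r)\in\fm$ for $r=0,\dots,d$. This is a contradiction.
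\end{proof}

\section{Proof of Theorem~\ref{th:main} and Proposition~\ref{pr:generic}}\label{sec:main}

We write $\sigma^{\underline i}=\sigma(\sigma-1)\cdots(\sigma-i+1)$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
For a tuple $P=(P_0,\dots,P_k)$ with $\deg P_i\le i$, the operator $\sum_iP_in^{-i}\frac{d^i}{dz^i}$ is triangular in the monomial basis. Its diagonal entries are $\chi(0),\chi(1),\dots$, where
\[
\chi(\sigma)=\sum_ib_in^{-i}\sigma^{\underline i}
\]
and $b_i$ is the coefficient of $z^i$ in $P_i$. Let $\mathcal H_n$ be the hyperplane of tuples for which $\chi(n)=0$.

If $P$ lies in a small ball $W$ centered at $Q$ and $n$ is large, then the roots of $\chi$ divided by $n$ are close to $\xi_1,\dots,\xi_k$. So at most one root is real. Hence for $P\in W\cap\mathcal H_n$ the operator annihilates exactly one monic polynomial $q$ of degree $n$, and $q$ depends continuously on $P$. Fix $z\in X'$ and put
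\[
U(n,P)=\frac1n\log\frac{\|Y[q](z)\|}{\|Y[q](z_*)\|}.
\]
This quantity is continuous in $P$, and it is uniformly bounded by \eqref{eq:gronwall}.

Next we relate consecutive degrees. Let $q$ be the polynomial that belongs to $P\in W\cap\mathcal H_{n+1}$. Differentiate its equation. As $P_0$ is a constant, we find that $q'/(n+1)$ is the monic solution of degree $n$ for the tuple
\[
\widetilde P_i=\Big(\frac n{n+1}\Big)^i\Big(P_i+\frac{P_{i+1}'}{n+1}\Big),\qquad P_{k+1}:=0.
\]
Thus $\widetilde P\in\mathcal H_n$ and $\widetilde P=P+O(1/n)$. Up to factors $1+O(1/n)$ in the coordinates, $Y[q'/(n+1)]$ is the product of the companion matrix of $P$ and $Y[q]$. That matrix has determinant $\pm P_0/P_k$, so it is bounded and has a bounded inverse at $z$ and at $z_*$. Therefore
\begin{equation}\label{eq:step}
U(n,\widetilde P)=U(n+1,P)+O(1/n).
\end{equation}

Now let $P^n\in\mathcal H_n$ be any sequence that tends to $Q$, and put $f_n=U(n,P^n)$. We claim that $\{f_n\}$ converges. If not, take any $c$ with $\liminf f_n<c<\limsup f_n$. Then $f_n<c\le f_{n+1}$ for infinitely many $n$. The segment joining $P^n$ to $\widetilde{P^{n+1}}$ lies in $\mathcal H_n$ and shrinks to $Q$. By \eqref{eq:step} and the intermediate value theorem, for the above $n$ it contains a point at which $U(n,\cdot)=c+O(1/n)$. These points give an admissible sequence with $U_m(z)\to c$. There are uncountably many choices of $c$, which contradicts Proposition~\ref{pr:spectral}.

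Apply the claim to $P_i^n=(\la_n/n)^{k-i}Q_i$. By Proposition~\ref{pr:local}(i), the potentials of any two limit points of $\{\mu_n\}$ differ by a constant in $X'$. So the limit point is unique, and Proposition~\ref{pr:local} gives the remaining assertions.
\end{proof}

\begin{Rem}
Interlacing two sequences $\{P^n\}$ shows that $\lim f_n$ does not depend on the sequence. Thus the limiting potential is unchanged by arbitrary $o(1)$ perturbations of the coefficients that preserve the existence of a polynomial solution of degree $n$.
\end{Rem}

\begin{proof}[Proof of Proposition~\ref{pr:generic}]
Here we do not normalize $\al_j$. Since $F(z,v)$ is an arbitrary polynomial of degree at most $k$, the smooth pencils contain the complement of a proper real-algebraic set. In a small ball of smooth pencils the groups $H_1(\Ga,\bZ)$ can be identified with each other, and the periods $Z_\ga=\al_j\oint_\ga w\,dz$ are holomorphic functions of the coefficients. Let $\ga_j$ be the loop around $\infty_j$. If $j$ is resonant, then $\re Z_\ga=0$ for some $\ga\notin\bZ\ga_j$. So it suffices to show that $Z_\ga$ is nonconstant for every such $\ga$.

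Replace $F$ by $F+\epsilon vG$, where $\deg G\le k-1$. The derivative of $w\,dz=dz/v$ at $\epsilon=0$ is
\[
\eta_G=\frac{G\,dz}{vF_v}.
\]
The form $dz/F_v$ is holomorphic on the affine curve $F=0$ and has order $k-3$ at each $\infty_l$. So $\eta_G$ has at most simple poles at the $2k$ punctures and no other poles. The forms $\eta_G$ make up a space of dimension $k(k+1)/2$, which is the genus plus $2k-1$. Hence they are all the forms with this property.

The residue of $w\,dz$ at $\infty_j$ is $-1/\al_j$. So if $\eta_G$ is regular at $\infty_j$, then the derivative of $\al_j$ vanishes and the derivative of $Z_\ga$ equals $\al_j\oint_\ga\eta_G$. Suppose that $Z_\ga$ is constant, so that all these integrals are zero. Taking holomorphic forms, we see that $\ga$ is homologous to zero on the compact curve. Thus $\ga$ is a combination of the loops around the punctures. Taking forms with residues $1$ and $-1$ at two punctures other than $\infty_j$, we see that all loops except $\ga_j$ have the same coefficient. As the sum of all the loops is zero, $\ga\in\bZ\ga_j$.
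\end{proof}

\section{Divergent sequences: proof of Theorem~\ref{th:counter}}\label{sec:counter}

The characteristic roots of \eqref{eq:example} are the $k$-th roots of unity. Since $k$ is odd, the pencil is of general type. Here $F=z^k-z+\tau v-v^k$, and the curve is nonsingular at infinity. At a finite singular point we would have $kz^{k-1}=1$ and $kv^{k-1}=\tau$. The equation $F=0$ would then give $z=\tau v$, whence $\tau^k=1$. So the pencil is smooth.

\medskip\noindent{\bf The coefficients of the eigenpolynomials.}
Put $q=k-1$ and let $n$ be a large multiple of $q$. The eigenvalue $\la=\la_{n,1}$ is the positive $k$-th root of $n^{\underline k}$. From
\[
T_\la z^l=(l^{\underline k}-\la^k)z^l+l^{\underline q}\,(\tau\la-l+q)\,z^{l-q}
\]
we obtain $p_n=\sum_{q\mid l}c_lz^l$, where
\[
c_l=\prod_{l\le i<n,\ q\mid i}\frac{(i+q)^{\underline q}\,(\tau\la-i)}{n^{\underline k}-i^{\underline k}}.
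\]
Let $i_n$ be a multiple of $q$ nearest to $\tau\la$, and put $\epsilon_n=|\tau\la-i_n|$. For large $n$ we have $0\le i_n<n$. We use three estimates. First,
\[
(n-i)(n-1)^{\underline q}\le n^{\underline k}-i^{\underline k}\le k(n-i)n^q.
\]
Second, $|i-i_n|/2\le|\tau\la-i|\le n$ for $i\ne i_n$. Third, any product of distinct numbers from $\{1/n,2/n,\dots,n/n\}$ lies in $[e^{-n},1]$. Together they give
\[
|c_l|=\epsilon_ne^{O(n)}\quad(l\le i_n),\qquad|c_l|=e^{O(n)}\quad(l>i_n),
\]
with two-sided bounds that depend only on $k$.

\medskip\noindent{\bf Proof of (i).}
Given positive integers $r$ and $N$, consider the set of all $\tau\in(0,1)$ such that
\[
\tfrac12e^{-rn}<\dist(\tau\la_{n,1},q\bZ)<e^{-rn}
\]
for some multiple $n\ge N$ of $q$. This set is open and dense, because $\la_{n,1}$ does not depend on $\tau$ and tends to infinity. By Baire's theorem the intersection of all these sets is a dense $G_\de$. Fix $\tau$ in this intersection.

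For each $r$ there is a subsequence along which $\frac1n\log\epsilon_n\to-r$ and $\mu_n$ tends to a measure $\mu^r$. Let $u_r$ be the potential of $\mu^r$. Upper semicontinuity of the logarithm gives $u_r(0)\ge\limsup\frac1n\log|c_0|$. Hence the bounds on the $c_l$ yield
\begin{equation}\label{eq:ur}
u_r(0)\ge-r-C,\qquad u_r(z)\le C+\max(-r,\tau\log|z|)\quad(|z|<1),
\end{equation}
with $C$ independent of $r$. Thus $|u_r(0)+r|\le C$, and infinitely many of the measures $\mu^r$ are distinct. The divergence of $\{L_n\}$ follows from the alternative stated at the end of \S\ref{sec:basic}.

\medskip\noindent{\bf Proof of (ii).}
Choose a small disk $D$ centered at $0$ with $\overline D\cap E=\{0\}$, such that $k-1$ branches of $\Ga$ are holomorphic on $\overline D$ and the remaining branch $w\sim\tau/z$ satisfies $|zw|\ge\tau/2$. The mean of $u_r$ over $\partial D$ is at least the logarithm of the radius of $D$. By \eqref{eq:gronwall} and Proposition~\ref{pr:local}(i), the oscillation of $u_r$ on $\partial D$ is bounded independently of $r$. So $u_r\ge-C_1$ on $\partial D$, with $C_1$ independent of $r$.

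Since $u_r(0)$ is finite, $\mu^r$ has no atom at $0$. The function $s^{-1}\int_{|z|<s}|z-\zeta|^{-1}dA(z)$, where $dA$ is the area measure, is bounded by $2\pi$ and tends to $0$ as $s\to0$ for each $\zeta\ne0$. By dominated convergence,
\[
\int_{|z|<s}|C_{\mu^r}|\,dA=o(s)\qquad(s\to0).
\]
As $\supp\mu^r$ has zero area, there is a point $z'\in D\setminus\supp\mu^r$ with $0<|z'|^\tau\le e^{-r}$ and $|z'C_{\mu^r}(z')|<\tau/2$.

Let $\Omega$ be the component of $D\setminus\supp\mu^r$ that contains $z'$. In $\Omega$ the Cauchy transform coincides with one of the holomorphic branches $w_i$, so $u_r-H_i$ is constant there. By \eqref{eq:ur} we get $u_r\le C_2-r$ in $\Omega$, with $C_2$ independent of $r$. The potential is continuous near $\partial D$. Hence for $r>C_1+C_2$ the closure of $\Omega$ does not meet $\partial D$, and $\Omega$ is a bounded component of $\bC\setminus\supp\mu^r$. \qed

\section{Pencils of order two: proof of Theorem~\ref{th:two}}\label{sec:two}

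We keep the normalization $\al_j=1$ and take $Q_2$ monic. At infinity $zw$ tends to $1$ on one branch and to some $\xi\notin\bR$ on the other. If $Q_2$ has a double zero $z_1$ and $Q_1(z_1)=0$, then $p_n=(z-z_1)^n$ and there is nothing to prove. We exclude this case.

Suppose that $\{\mu_n\}$ has two different limit points $\mu$ and $\mu'$, with potentials $u$ and $u'$. Near $\infty$ both Cauchy transforms equal the branch $w\sim1/z$, so $g=u-u'$ vanishes there. We may assume that $g>0$ somewhere in $X'$.

\medskip\noindent{\bf A closed level curve.}
By Proposition~\ref{pr:local}(ii), locally in $X'$ we have
\[
u-H_1=\max(c_1,c_2+x),\qquad x=H_2-H_1,
\]
and a similar formula for $u'$. So $g$ is locally a piecewise linear function of $x$ with slopes $0$ and $\pm1$. Moreover, $g$ has a finite limit at each point of $E\cap X$. The same is true at a common zero $z_s$ of $Q_1$ and $Q_2$, since both branches are $O(|z-z_s|^{-1/2})$ there.

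Choose $c$ with $0<c<\sup_{X'}g$, avoiding these limits and the countably many values that $g$ takes in $X'$ on the two supports or where its slope is $0$. Then $\{z\in X':g(z)=c\}$ is a bounded smooth curve, and along it $C_\mu$ and $C_{\mu'}$ are the two different branches.

We claim that all its components are closed curves. Otherwise some component has an end that tends to a zero $z_s$ of $Q_2$ with $Q_1(z_s)\ne0$. In a small closed disk $D$ around $z_s$, one branch $w_1$ is holomorphic and the other branch $w_2$ has a pole. We may suppose, for this paragraph, that $C_\mu=w_2$ along the end. The function $f=u-H_1$ is constant along the end and bounded above in $D$. From a point $z$ of the end, follow the gradient line of $x$ upwards. Along this line $f$ is a convex function of $x$ with slopes $0$ and $1$, and its initial slope is $1$. So $f$ grows with unit speed in the metric $|w_2-w_1|\,|dz|$ until the line reaches $\partial D$. In this metric $z_s$ is infinitely far away. Therefore
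\[
f(z)\le\sup_Df-\dist(z,\partial D)\to-\infty\qquad(z\to z_s),
\]
which is a contradiction.

Follow a path in $X'$ from a neighborhood of $\infty$ to a point where $g>c$. The first component $\ga$ that it meets is a Jordan curve on which the outer normal derivative of $g$ is negative. If $\Omega$ is the interior of $\ga$, then $\mu(\Omega)<\mu'(\Omega)$.

\medskip\noindent{\bf The interior of the curve.}
On $\ga$ we have $C_\mu+C_{\mu'}=-Q_1/Q_2$. So the residues of $-Q_1/Q_2$ in $\Omega$ add up to $\mu(\Omega)+\mu'(\Omega)>0$, whereas all its finite residues add up to $1+\xi\notin\bR$. Hence $Q_2$ has two simple zeros, exactly one of them lies in $\Omega$, and the residue there is some $\rho>0$. We place this zero at the origin.

The form $(C_\mu-C_{\mu'})\,dz$ is purely imaginary and nonzero along $\ga$. So the function
\[
(C_\mu-C_{\mu'})^2=(Q_1^2-4Q_0Q_2)/Q_2^2
\]
has winding number $-2$ along $\ga$, and its numerator has no zeros in $\Omega$. Thus both branches are single-valued in $\overline\Omega$. One is holomorphic, and the other has a single pole, with residue $\rho$. It follows that $\mu(\Omega)=0$ and $\mu'(\Omega)=\rho$. So $g$ is superharmonic in $\Omega$, and
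\begin{equation}\label{eq:gap}
u(0)\ge u'(0)+c.
\end{equation}

\medskip\noindent{\bf The value at the origin.}
We now have $Q_2=z(z-b)$ for some $b\ne0$, $Q_1=\rho b-(1+\xi)z$ and $Q_0=\xi$. The equation for the eigenvalue $\la=\la_n$ is $(n-\la)(n-\xi\la)=n$. Hence $n-\la\to1/(1-\xi)\notin\bR$, and $|\im(\rho\la)|$ stays bounded away from zero. The coefficients of $p_n=\sum c_lz^l$ satisfy
\[
\frac{c_{l+1}}{c_l}=\frac{(l-n)(l-\xi\la^2/n)}{b\,(l+1)(l-\rho\la)},\qquad c_n=1.
\]
Consequently
\[
\frac1n\log|c_0|\to u_0:=\log|b|+\int_0^1\log\Big|\frac{t-\rho}{t-\xi}\Big|\,dt.
\]
The product $\prod_{i<l}n/|i-\rho\la|$ has bounded factors when $l\le\rho n/2$, and it is at most $e^{O(n)}$ for every $l\le n$. So it is at most $C^l$ for some constant $C$. This gives $|c_l|\le\binom nlC_1^l|c_0|$, and therefore
\[
|p_n(z)|\le|c_0|\,(1+C_1|z|)^n.
\]
Hence $u(0)\le u_0$. On the other hand $u'(0)\ge u_0$, by upper semicontinuity of the logarithm. This contradicts \eqref{eq:gap}. So $\{\mu_n\}$ has a single limit point, and Proposition~\ref{pr:local} completes the proof. \qed

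\section{Final remarks and problems}\label{sec:final}

\noindent{\bf 1. Even orders.}
The proof of Theorem~\ref{th:counter} needs a family of exactly real eigenvalues. A real characteristic polynomial of even degree cannot have just one real root, so the construction gives no pencil of general type for even $k$. In even orders $k\ge4$ we have proved the conjecture only in the nonresonant case.

\begin{Prob}
Does Conjecture~1 of \cite{BBS} fail for some pencil of even order?
\end{Prob}

\noindent{\bf 2. The exceptional set.}
Nonresonance is sufficient for convergence, but by Theorem~\ref{th:two} it is not necessary. In the example \eqref{eq:example} the resonance responsible for divergence is a very short one, namely the real residue $\tau$ at the origin.

\begin{Prob}
Is it enough to exclude a locally finite family of relations between the real periods? In particular, does convergence hold on an open dense set of pencils?
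\end{Prob}

\noindent{\bf 3. The shape of the support.}
Proposition~\ref{pr:spectral} shows that the limiting potential is an abelian integral up to a rational combination of real periods, but it does not identify the path of integration. For this reason it says little about the topology of the support.

\begin{Prob}
Is $\bC\setminus\supp\mu_j$ connected whenever $j$ is nonresonant?
\end{Prob}

\end{document}
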